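# Delocalized Chern characters on the analytic surgery group for mapping class groups and virtually special groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Gamma$ be a finitely generated group with word length $\ell$, left-invariant word metric $d$ and balls $B_R$. Put $L=1+\ell$. We write $[g]$ for the conjugacy class of $g$, $Z_g$ for its centralizer, $\|\cdot\|$ for the norm of $C^*_r\Gamma$, and $\tau_g(a)=\sum_{h\in[g]}a(h)$.

A cochain $\varphi:\Gamma^{n+1}\to\mathbb C$ is *localized at* $[g]$ if it vanishes unless $h_0\cdots h_n\in[g]$. It is *polynomial* if $|\varphi|\le C\prod_i L(h_i)^r$ for some $C,r$. Localized cyclic cochains define $HC^n(\mathbb C\Gamma,[g])$, and the polynomial ones define $HC^n_{\rm pol}(\mathbb C\Gamma,[g])$. Throughout, $X$ is a nonempty finite CW complex with a map to $B\Gamma$.

### Previous results

Deeley and Goffeng [DG] identify their geometric surgery group with the Higson–Roe group $K_*(D^*(\tilde X)^\Gamma)$. For any *smooth* (dense and holomorphically closed) Fréchet subalgebra $\mathbb C\Gamma\subset\mathcal A\subset C^*_r\Gamma$, they obtain a delocalized Chern character
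$$\mathrm{ch}^{del}:K_*(D^*(\tilde X)^\Gamma)\cong\mathcal S_*^{geo}(X;\mathcal A)\longrightarrow \hat H^{del}_*(\mathcal A).\tag{1}$$
Piazza–Schick–Zenobi [PSZ] and Chen–Wang–Xie–Yu [CWXY] later gave analytic constructions.

In general nothing is known about the target of (1). To extract invariants one needs a smooth algebra to which delocalized cyclic cocycles extend; [CWXY] calls this "the key remaining challenge". The best results I know are the following.

* For hyperbolic groups, delocalized traces extend (Puschnigg [Pu]), and so do all cyclic cohomology classes localized at a conjugacy class [PSZ, CWXY]. A Hecke algebra version for hyperbolic right-angled Coxeter groups is in [NPRS].
* The pairings exist for groups of polynomial growth [Jo], and in degree zero for conjugacy classes of polynomial growth [XY].
* Outside these cases, Lott's delocalized eta invariant of a general invertible Dirac operator is known to converge if the conjugacy class grows subexponentially or the spectral gap is sufficiently large [CWXY].

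### New results

Let $\mathscr G$ be the class of finitely generated groups having a finite-index subgroup that embeds in a finite direct product of groups of the following kinds:

* mapping class groups of orientable surfaces of finite type;
* right-angled Artin groups;
* hyperbolic groups;
* finitely generated nilpotent groups.

The class $\mathscr G$ contains all hyperbolic groups and all groups of polynomial growth. It also contains mapping class groups, braid groups, virtually special groups, all Coxeter groups [HW1], and all finitely generated subgroups of these.

**Theorem A.** *For every $\Gamma\in\mathscr G$ there is a smooth Fréchet $*$-algebra $\mathbb C\Gamma\subset\mathcal A\subset C^*_r\Gamma$ to which every polynomial cochain localized at a conjugacy class extends continuously. In particular all the traces $\tau_g$ extend. For every $g\ne1$ and $n\geq0$, the map (1) induces a pairing*
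$$HC^n_{\rm pol}(\mathbb C\Gamma,[g])\times K_n(D^*(\tilde X)^\Gamma)\to\mathbb C .$$

Call a group *convex* if it acts isometrically, metrically properly and coboundedly on a complete CAT(0) space or on an injective metric space. Coxeter groups and right-angled Artin groups are convex. So are hyperbolic groups [La] and mapping class groups [HHP].

**Theorem B.** *Let $\Gamma\in\mathscr G$ be convex, for example any mapping class group or Coxeter group.*

1. *Every class in $HC^n(\mathbb C\Gamma,[g])$ extends to $\mathcal A$. For $g\neq1$, the map (1) induces homomorphisms $K_n(D^*(\tilde X)^\Gamma)\to HC_n(\mathbb C\Gamma,[g])$.*
2. *The classes of finite order give a Chern character with values in ordinary group homology,*
$$\mathrm{Ch}:K_*(D^*(\tilde X)^\Gamma)\otimes\mathbb C\longrightarrow\bigoplus_{\substack{[g]\neq[1]\\ g\text{ of finite order}}}\ \bigoplus_{n\equiv *\ (2)}H_n(Z_g;\mathbb C),$$
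*and this map is surjective.*
3. *If $\Gamma$ satisfies the Baum–Connes conjecture, as all Coxeter groups do, then $\mathrm{Ch}$ is an isomorphism in the limit over finite subcomplexes $X\subset B\Gamma$.*

**Theorem C.** *Let $\Gamma\in\mathscr G$. Let $D$ be the lift of a self-adjoint Dirac-type operator on a closed manifold to a $\Gamma$-cover. If $D$ is $L^2$-invertible, then Lott's delocalized eta invariant $\eta_{[g]}(D)$ converges absolutely for every $g\neq1$.*

Theorem C needs no assumption on the size of the gap or on the growth of $[g]$. Some hypothesis on $\Gamma$ is necessary in Theorem A; see Remark 4.3.

The main new ingredient is a convolution inequality, Theorem 2.1. Section 3 verifies its hypotheses, Section 4 constructs $\mathcal A$, and Sections 5 and 6 deduce the theorems.

## 2. A convolution inequality

Let $Q$ be the vertex set of a CAT(0) cube complex of finite dimension $\nu$, with median $m$ and intervals $[p,q]$. The distance between two vertices is the number of hyperplanes separating them. At most $\nu$ hyperplanes can cross pairwise, and by Dilworth's theorem $\#[p,q]\le(1+d(p,q))^\nu$.

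Call $(p,q)$ and $(p',q')$ *parallel* if the half-spaces containing $q$ but not $p$ are exactly those containing $q'$ but not $p'$.

Let $G$ be a finitely generated group and $\phi:G\to Q$ a quasi-isometry with quasi-inverse $\lambda$. Put
$$\mu(x,y,z)=\lambda\, m(\phi x,\phi y,\phi z),\qquad \langle p,q\rangle=\lambda(p)^{-1}\lambda(q)\in G .$$
Call $G$ *admissible* if $Q,\phi,\lambda$ and a constant $K$ can be chosen so that the following hold.

* **(Q)** $d(\mu(gx,gy,gz),g\mu(x,y,z))\le K$ for all $g,x,y,z\in G$.
* **(P)** If $(p,q)$ and $(p',q')$ are parallel, then $\langle p',q'\rangle\in B_K\langle p,q\rangle B_K$.
* **(L)** For each $g$ there is $c$ such that $\ell(h^n)\le c(\ell(h)+n)$ for all $h\in[g]$ and $n\ge1$.

No action of $G$ on $Q$ is assumed.

**Theorem 2.1.** *Let $G$ be admissible, $g\in G$ and $\varepsilon>0$. There are $k$ and $C$ such that, for all $R\ge1$ and all $f_1,\dots,f_k\geq0$ supported in $B_R$,*
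$$\tau_g(f_1*\cdots*f_k)\le Ce^{\varepsilon kR}\prod_{t=1}^k\|f_t\|_2 .$$

The proof cuts the factors of a product $w_1\cdots w_k\in[g]$ into pieces. Apart from pieces of small total length, each piece occurs in two different factors, so Cauchy–Schwarz applies to it.

We need three lemmas. The first is the interval count familiar from proofs of rapid decay [CR, BM].

**Lemma 2.2.** *There are sets $I(w)\subset G$, of size bounded by a polynomial in $\ell(w)$, such that $\lambda(r)\in x\,I(x^{-1}y)$ whenever $r\in[\phi x,\phi y]$.*

*Proof.* Put $z=\lambda(r)$. Since $r=m(\phi x,\phi y,r)$ and $m$ is 1-Lipschitz in each variable, $z$ is uniformly close to $\mu(x,y,z)$. By (Q), $x^{-1}z$ is uniformly close to $\mu(1,x^{-1}y,x^{-1}z)$. Take $I(w)$ to be a suitable bounded neighbourhood of $\lambda([\phi 1,\phi w])$. ∎

**Lemma 2.3.** *Let $A\subset Q$ be finite. Call two hyperplanes equivalent if they induce the same partition of $A$. For $p,q\in A$ there is a sequence $p=r_0,\dots,r_l=q$, in this order on a geodesic, such that the hyperplanes separating $r_{i-1}$ from $r_i$ form exactly one equivalence class. These sequences can be chosen, for all $p,q\in A$, so that any two steps crossing the same class are parallel, up to reversing one of them.*

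*Proof.* Let $\Pi$ be the closure of $A$ under medians. A median lies in a half-space exactly when at least two of its arguments do. Hence two half-spaces with the same intersection with $A$ have the same intersection with $\Pi$.

Choose a longest sequence of distinct points of $\Pi$ along a geodesic from $p$ to $q$. Let $\mathfrak h,\mathfrak h'$ be half-spaces containing $r_i$ but not $r_{i-1}$. If some $a\in A$ lay in $\mathfrak h\setminus\mathfrak h'$, then $m(r_{i-1},r_i,a)\in\Pi$ would lie strictly between $r_{i-1}$ and $r_i$. This contradicts maximality, so each step crosses hyperplanes of only one class.

By the first paragraph, a step crosses the whole class, and the direction in which it crosses one member determines the direction for all members. This gives both assertions. ∎

The third lemma is a case of Finner's inequality [Fi].

**Lemma 2.4.** *Let $\mathcal T_0,\dots,\mathcal T_k$ be subsets of a finite set $\mathcal T$ that cover each element at least twice. For functions $F_t\ge0$ on $G^{\mathcal T_t}$,*
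$$\sum_{z\in G^{\mathcal T}}\prod_t F_t(z|_{\mathcal T_t})\le\prod_t\|F_t\|_2 .$$

*Proof.* Sum over one variable, which occurs in $q\geq 2$ functions. By Hölder's inequality and $\|\cdot\|_q\le\|\cdot\|_2$, we may replace each of these functions by its $\ell^2$-norm in that variable. Induct on $\#\mathcal T$. ∎

*Proof of Theorem 2.1.* Fix integers $N,k\ge2$, to be chosen at the end. Constants $K$ may change from line to line and depend only on $G$ and $g$. Constants $C$ and polynomials $\mathrm{poly}(R)$ may also depend on $N$ and $k$.

**Step 1: labels.** Let $\Omega$ be the set of $w=(w_1,\dots,w_k)\in B_R^k$ with $h=w_1\cdots w_k\in[g]$. Extend $w$ periodically by $w_{j+k}=w_j$. Put $x_j=w_1\cdots w_j$ and $p_j=\phi(x_j)$ for $0\le j\le Nk$.

The *pattern* of a hyperplane is the set of $j\in\{1,\dots,Nk\}$ for which it separates $p_{j-1}$ from $p_j$. Two hyperplanes have the same pattern exactly when they induce the same partition of $\{p_0,\dots,p_{Nk}\}$. For nonempty $T\subset\{1,\dots,Nk\}$, let $n_T$ be the number of hyperplanes with pattern $T$. Then $n_T\le KR$.

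Apply Lemma 2.3 to each pair $p_{j-1},p_j$. If $n_T>0$, choose one step $(r,r')$ crossing the class with pattern $T$, and set $z_T=\langle r,r'\rangle$. Otherwise set $z_T=1$. These *labels* $z_T=z_T(w)$ have three properties.

* **(a)** $\ell(z_T)\le Kn_T+K$.
* **(b)** If $j\in T$, then $z_T$ lies in a set of size $\mathrm{poly}(R)$ that depends only on $w_j$. Indeed, by (P) and Lemma 2.2 it lies in $\{1\}\cup B_KI(w_j)^{-1}I(w_j)B_K$.
* **(c)** Given $(z_T)_{T\ni j}$, there are at most $C$ possibilities for $w_j$. Indeed, $w_j\in B_K\langle p_{j-1},p_j\rangle B_K$. By Lemma 2.3 and (P), $\langle p_{j-1},p_j\rangle$ is a product of elements of the sets $B_Kz_T^{\pm1}B_K$, for distinct $T\ni j$.

**Step 2: bad patterns have small total length.** Call $T$ *bad* if all its elements are congruent modulo $k$. Then $T=t+kP$, with $1\le t\le k$ and $P\subset\{0,\dots,N-1\}$.

Suppose $\#P\geq2$, and let $a<b$ be the two smallest elements of $P$. Let $H,H'$ have patterns $t+kP$ and $t'+kP$, with $t<t'$. Record the sides of $H$ and $H'$ on which a point lies, writing $0$ for the side of $p_0$. The points
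$$p_0,\qquad p_{t+ka},\qquad p_{t'+ka},\qquad p_{t+kb}$$
give $(0,0),(1,0),(1,1),(0,1)$. Thus $H$ and $H'$ cross. For each such $P$, at most $\nu$ values of $t$ therefore have $n_{t+kP}>0$. Hence
$$\sum_{T\text{ bad},\ \#T\ge2}n_T\le 2^N\nu KR.\tag{2}$$

A hyperplane whose pattern is a singleton separates $p_0$ from $p_{Nk}=\phi(h^N)$. By (L) there are at most $K(kR+N)$ such hyperplanes. So one of the $N$ blocks $J_i=\{ik+1,\dots,ik+k\}$, $0\le i<N$, satisfies
$$\sum_{j\in J_i}n_{\{j\}}\le K(kR/N+1).\tag{3}$$
Let $\Omega_i$ be the set of $w\in\Omega$ satisfying (3). These $N$ sets cover $\Omega$.

**Step 3: summation.** Fix $i$. Define:

* $\mathcal T$, the set of all $T\subset\{1,\dots,Nk\}$ that meet $J_i$;
* $\mathcal T_0$, the set of bad $T\in\mathcal T$;
* $\mathcal T_t$ for $1\le t\le k$, the set of $T\in\mathcal T$ containing an element congruent to $t$ modulo $k$.

Every $T\in\mathcal T$ lies in at least two of $\mathcal T_0,\dots,\mathcal T_k$.

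For $1\le t\le k$ and $\zeta\in G^{\mathcal T_t}$, write $v\sim\zeta$ if some $w\in\Omega_i$ has $w_t=v$ and $z(w)|_{\mathcal T_t}=\zeta$. Put $F_t(\zeta)=\sum_{v\sim\zeta}f_t(v)$. By (c) with $j=ik+t$, each $\zeta$ is related to at most $C$ elements $v$. By (b), each $v$ is related to at most $\mathrm{poly}(R)$ tuples $\zeta$. Cauchy–Schwarz gives
$$\|F_t\|_2\le\mathrm{poly}(R)\|f_t\|_2 .$$

Let $F_0$ be the indicator function of $\{z(w)|_{\mathcal T_0}:w\in\Omega_i\}$. By (a), (2) and (3), every tuple in this set has total word length at most
$$\Lambda=K(2^NR+kR/N)+C .$$
If $s\geq2$ bounds the size of the symmetric generating set, then $\|F_0\|_2^2\le(1+\Lambda)^{\#\mathcal T_0}s^\Lambda$.

Group the elements of $\Omega_i$ by their labels and apply Lemma 2.4:
$$\sum_{w\in\Omega_i}\prod_{t=1}^kf_t(w_t)\le\sum_{z\in G^{\mathcal T}}\prod_{t=0}^kF_t(z|_{\mathcal T_t})\le\mathrm{poly}(R)\,s^{\Lambda/2}\prod_{t=1}^k\|f_t\|_2 .$$
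Since $K$ is independent of $N$ and $k$, we can choose first $N$ and then $k$ so that $K(2^N/k+1/N)\log s\le\varepsilon$. Then $s^{\Lambda/2}\le Ce^{\varepsilon kR/2}$. Summing over $i$ and absorbing the polynomial proves the theorem. ∎

## 3. Admissible groups

### 3.1 Condition (L)

**Lemma 3.1.** *Let $G$ be convex and $g\in G$. There is $c$ with*
$$d(x,Z_g)\le c\,L(x^{-1}gx)\qquad(x\in G).$$
*In particular $G$ satisfies (L). Moreover, $Z_g$ is finitely generated and undistorted, and has a synchronous combing of linear length.*

*Proof.* The space on which $G$ acts has equivariantly chosen geodesics $\sigma_{a,b}$, parametrized by $[0,1]$, with
$$d(\sigma_{a,b}(t),\sigma_{a',b'}(t))\le(1-t)d(a,a')+t\,d(b,b').$$
For injective spaces this is due to Lang [La]. Fix a point $o$. The orbit map is a quasi-isometry.

For every $r$, the set $Y_r=\{y:d(y,gy)\le r\}$ lies in a bounded neighbourhood of $Z_go$. Indeed, if $vo$ is near $y\in Y_r$, then $v^{-1}gv$ lies in a fixed finite set. So $v$ lies in one of finitely many cosets $Z_gv_i$.

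Translate $x$ by $Z_g$ so that $\delta:=d(o,xo)=d(Z_go,xo)$. Put $t=1/(1+d(xo,gxo))$. Then $\sigma_{o,xo}(t)\in Y_{d(o,go)+1}$, so $\delta\le(1-t)\delta+c_0$ for a constant $c_0$. Thus $\delta\le c_0/t$, which is the first claim.

It follows that each $h\in[g]$ equals $u^{-1}gu$ with $\ell(u)\le cL(h)$. Hence $\ell(h^n)\le2cL(h)+n\ell(g)$, which gives (L).

Finally, $Y_{d(o,go)}$ is $\sigma$-convex, and $Z_g$ acts on it properly and coboundedly. The last claim follows from the Švarc–Milnor lemma and the displayed inequality. ∎

### 3.2 Conditions (Q) and (P)

**Proposition 3.2.** *Right-angled Artin groups, hyperbolic groups and mapping class groups are admissible.*

All these groups are convex, so only (Q) and (P) need proof.

Let $(p,q)$ and $(p',q')$ be parallel, with images $x,y,x',y'$ under $\lambda$. Each vertex of the quadrilateral $p,q,q',p'$ lies on a geodesic between its two neighbours. We use the following observation.

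**(R)** Suppose each vertex of a quadrilateral in a hyperbolic space is uniformly close to a geodesic between its neighbours. Then opposite sides have equal length up to a bounded error, and one pair of opposite sides has bounded length.

The first assertion follows by computing each diagonal in two ways. If the side lengths are approximately $a$ and $b$, both diagonals are approximately $a+b$. The four-point condition then bounds $\min(a,b)$.

**Right-angled Artin groups.** Take $Q=G$, the vertex set of the universal cover of the Salvetti complex. Then (Q) holds exactly. The map $r\mapsto m(p',q',r)$ takes a geodesic from $p$ to $q$ to a geodesic from $p'$ to $q'$ crossing the same oriented hyperplanes in the same order. Edges dual to one oriented hyperplane carry the same generator, so $p^{-1}q=p'^{-1}q'$.

**Hyperbolic groups.** A quasi-isometry to a finite-dimensional CAT(0) cube complex exists by [HW2, Theorem 1.8]; see also [Pe]. Quasi-isometries of hyperbolic spaces coarsely preserve centres of triangles, which gives (Q). By (R), either $d(x,y)$ and $d(x',y')$ are bounded, or $d(x,x')$ and $d(y,y')$ are. Either alternative gives (P).

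**Mapping class groups.** The sporadic cases are hyperbolic, so let $G=\mathrm{Mod}(S)$ with $S$ a non-sporadic closed or punctured surface. (Mapping class groups of surfaces with boundary embed in these.)

A *domain* is a connected essential subsurface other than a pair of pants. The annulus about a boundary curve of a subsurface counts as disjoint from that subsurface. Let $\pi_U$ be the projection of $G$ to the curve graph $\mathcal C(U)$, defined using a base marking $\mathfrak m$, and let $d_U$ be the distance between projections. A multicurve *cuts* $U$ if it has nonempty projection to $\mathcal C(U)$. We use the following standard facts, all with uniform constants.

* **(M1)** [MM] The graphs $\mathcal C(U)$ are hyperbolic. The projections are equivariant and coarsely Lipschitz. A bound on $\sup_Ud_U(x,y)$ gives a bound on $d(x,y)$.
* **(M2)** [Be, MM] If $U,W$ overlap, then $\min\{d_U(x,\partial W),d_W(x,\partial U)\}$ is bounded. If $U\subsetneq W$ and $d_U(x,y)$ is large, then geodesics from $\pi_Wx$ to $\pi_Wy$ pass close to $\partial U$.
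* **(M3)** [BKMM] If $d_W(x,\Delta)$ is bounded over all $W$ cut by a multicurve $\Delta$, then $x\mathfrak m$ is close to a marking whose base contains $\Delta$.
* **(M4)** [BM; Pe, Theorem A] There is a quasi-isometry $\phi:G\to Q$, with $Q$ finite-dimensional, such that $\pi_U\mu(x,y,z)$ is close to a centre of $\pi_Ux,\pi_Uy,\pi_Uz$ for all $U$.

Condition (Q) follows from (M1) and (M4). To prove (P), we find $\gamma\in G$ with $d(\gamma x,x')$ and $d(\gamma y,y')$ bounded.

By (M4), observation (R) applies to the projections of $x,y,y',x'$ in every $\mathcal C(U)$. Fix a large constant $\Theta$ and put
$$\mathcal H=\{U:d_U(x,y)>\Theta\},\qquad\mathcal V=\{V:d_V(x,x')>\Theta\}.$$

*Step 1. Any $U\in\mathcal H$ and $V\in\mathcal V$ are distinct and disjoint.*

By (R), the sides $\{x,x'\}$ and $\{y,y'\}$ are short in $\mathcal C(U)$, and the sides $\{x,y\}$ and $\{x',y'\}$ are short in $\mathcal C(V)$. In particular $U\ne V$.

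Suppose $U,V$ overlap. One of the first two sides is far from $\partial V$ in $\mathcal C(U)$, and one of the last two is far from $\partial U$ in $\mathcal C(V)$. Their common vertex contradicts (M2).

If $U\subsetneq V$, apply (M2) to $(x,y)$ and to $(x',y')$. Both $\pi_Vx$ and $\pi_Vx'$ are then close to $\partial U$, a contradiction for large $\Theta$. The case $V\subsetneq U$ is symmetric.

*Step 2. The four points lie near one product region.*

Let $Y$ be the subsurface filled by the domains in $\mathcal H$. Let $\Delta$ be its boundary multicurve, including the cores of its annular components, and let $Y_0$ be the union of its non-annular components. By the definition of filling:

* each member of $\mathcal H$ is nested in $Y_0$ or is the annulus about a curve of $\Delta$;
* a domain cut by $\Delta$ or nested in $Y_0$ meets some member of $\mathcal H$, and so is not in $\mathcal V$, by Step 1.

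Let $W$ be cut by $\Delta$. Then $W\notin\mathcal H\cup\mathcal V$, so our four points have nearby projections to $\mathcal C(W)$. Choose $U\in\mathcal H$ meeting $W$. Since $\Delta$ does not cut $U$, either $U$ overlaps $W$ or $U\subsetneq W$. By (M2), $\pi_Wx$ or $\pi_Wy$ is close to $\pi_W(\partial U)$. Since $\partial U\cup\Delta$ is a multicurve, all four projections are close to $\pi_W(\Delta)$.

*Step 3. Construction of $\gamma$.*

Let $G_\Delta$ be generated by the mapping classes supported in a single component of $S$ cut along $\Delta$. It contains the twists about $\Delta$ and has finite index in the stabilizer of $\Delta$.

By (M3), the multicurves $x^{-1}\Delta$ and $x'^{-1}\Delta$ lie in a fixed finite set. The element $x^{-1}x'$ carries the second to the first. Hence $x^{-1}x'\in G_{x^{-1}\Delta}\,b$, with $b$ in a fixed finite set. Thus $x'=\gamma_0xb$ with $\gamma_0\in G_\Delta$.

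Write $\gamma_0$ as a commuting product over the components, and delete the factors supported in $Y_0$. The twist about a curve $\alpha$ acts on $\mathcal C(\alpha)$ with uniformly dense orbits. So we can multiply by twists about $\Delta$ to obtain $\gamma\in G_\Delta$ with $d_\alpha(\gamma x,x')$ bounded for all $\alpha\in\Delta$.

*Step 4. For every domain $W$, both $d_W(\gamma x,x')$ and $d_W(\gamma y,y')$ are bounded.*

A mapping class that is the identity on a component of $S\setminus\Delta$ changes projections to domains nested in that component by a bounded amount. There are four cases.

* $W$ is cut by $\Delta$. Apply Step 2 to $W$ and $\gamma^{-1}W$.
* $W$ is nested in $Y_0$. Then $\gamma$ changes $\pi_W$ by a bounded amount, and $W\notin\mathcal V$.
* $W$ is nested in another component, or is an annulus about a curve of $\Delta$ with $W\notin\mathcal H$. Then $d_W(\gamma x,x')$ is bounded by construction. Neither $W$ nor $\gamma^{-1}W$ is in $\mathcal H$, so $d_W(x',y')$ and $d_W(\gamma x,\gamma y)$ are bounded too.
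* $W\in\mathcal H$ is the annulus about $\alpha\in\Delta$. Then $d_W(x,x')$ and $d_W(y,y')$ are bounded, so $\gamma$ moves $\pi_Wx$ a bounded distance. Since $\gamma$ commutes with the twist about $\alpha$, it moves every point of $\mathcal C(\alpha)$ a bounded distance, including $\pi_Wy$.

By (M1), $d(\gamma x,x')$ and $d(\gamma y,y')$ are bounded. Hence $x'^{-1}y'\in B_K\,x^{-1}y\,B_K$. This proves Proposition 3.2. ∎

### 3.3 The class $\mathscr G$

Admissibility clearly passes to finite direct products. It also passes from $G$ to $G^e\rtimes S_e$. For (Q) and (P), use $Q^e$, whose median commutes with permutations. For (L), let $h$ range over one conjugacy class of $G^e\rtimes S_e$. Then $h^{e!}$ ranges over finitely many conjugacy classes of $G^e$, and
$$\ell(h^n)\le\ell\big((h^{e!})^{\lfloor n/e!\rfloor}\big)+e!\,\ell(h).$$

**Proposition 3.3.** *Let $\Gamma\in\mathscr G$, $g\in\Gamma$, $R\ge1$ and $\theta>1$. There is $C$ such that, for all $n$ and all $f_1,\dots,f_n\ge0$ supported in $B_R$,*
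$$\tau_g(f_1*\cdots*f_n)\le C\theta^n\prod_i\|f_i\|.\tag{4}$$

*Proof.* First consider an admissible group. Apply Theorem 2.1 with $\varepsilon=(\log\theta)/R$. Pad the product with copies of $\delta_1$ and divide it into $k$ blocks of $\lceil n/k\rceil$ factors. Each block is supported in $B_{R\lceil n/k\rceil}$, and its $\ell^2$-norm is at most the product of the operator norms of its factors. This gives (4).

Now let $\Gamma$ have a subgroup of index $e$ that embeds in $G\times A$, with $G$ admissible and $A$ nilpotent. Then $\Gamma$ embeds in $(G\times A)^e\rtimes S_e$. So there is a homomorphism $\pi:\Gamma\to G^e\rtimes S_e$ with amenable kernel. For $f\ge0$ we have $\|\pi_*f\|\le\|f\|$ and $\tau_g(f)\le\tau_{\pi g}(\pi_*f)$. Hence (4) pulls back to $\Gamma$. ∎

Every $\Gamma\in\mathscr G$ has rapid decay. The four kinds of factors have it [Jol, dH, CR, BM], and it passes to products, finite extensions and finitely generated subgroups [Jol]. Write $\|a\|_+$ for the operator norm of convolution by $|a|$. Rapid decay says that there are $C,r_0$ with
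$$\|a\|_+\le C\|L^{r_0}a\|_2.\tag{5}$$

## 4. The smooth algebra

This section uses only (4) and (5). The construction is in the spirit of the compactly generated subalgebras in Puschnigg's local cyclic theory.

List representatives $g_1,g_2,\dots$ of the conjugacy classes, with repetitions allowed. Let $C(g,R)$ be the constant in (4) for $\theta=2$. For integers $R\geq 1$, put
$$\omega(R)=\max\{1,\ C(g_i,R'):i,R'\le R\}.$$
For $a:\Gamma\to\mathbb C$ define
$$\|a\|_{(0)}=\inf\sum_j\omega(R_j)\prod_{i=1}^{n_j}2\|f_{j,i}\| .$$
The infimum is over all countable pointwise dominations
$$|a|\le\sum_jf_{j,1}*\cdots*f_{j,n_j},$$
where $n_j\ge1$ and each $f_{j,i}\ge0$ is supported in $B_{R_j}$. Put
$$\|a\|_{(r)}=\|L^ra\|_{(0)},\qquad \mathcal A=\{a:\|a\|_{(r)}<\infty\text{ for all }r\in\mathbb N\}.$$

These norms are monotone in $|a|$, countably subadditive and $*$-invariant, and they dominate $\|a\|_+$. They are submultiplicative because $\omega(\max(R,R'))\le\omega(R)\omega(R')$ and $L(hh')\le L(h)L(h')$.

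Each term of a domination has finite support, so $a1_{B_R}\to a$ in every norm for $a\in\mathcal A$. Thus $\mathcal A\subset C^*_r\Gamma$ is a locally multiplicatively convex Fréchet $*$-algebra in which $\mathbb C\Gamma$ is dense.

Writing $h$ as a word in the generators gives $\|\delta_h\|_{(0)}\le\omega(1)2^{L(h)}$. So $\mathcal A$ contains every function of superexponential decay.

For each $i$, the ratio $C(g_i,R)/\omega(R)$ is bounded. By (4), for every $g$ there is therefore $c_g$ with
$$\tau_g(|a|)\le c_g\|a\|_{(0)}.\tag{6}$$
If $\varphi$ is polynomial and localized at $[g]$, it follows that
$$|\varphi(a_0,\dots,a_n)|\le C\tau_g(L^r|a_0|*\cdots*L^r|a_n|)\le Cc_g\prod_i\|a_i\|_{(r)} .$$
So $\varphi$ extends continuously to $\mathcal A$. It remains to prove that $\mathcal A$ is smooth.

**Lemma 4.1.** *If $a\in\mathcal A$ and $\|a\|_+<1/4$, then $\|\,|a|^{*n}\|_{(r)}$ tends to zero exponentially, for every $r$.*

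*Proof.* Write $|a|=u+v$, where $u=|a|1_{B_R}$ and $R$ is so large that $\|v\|_{(0)}<1/4$. Consider a monomial with $m$ factors $v$ and $n-m$ factors $u$. Concatenating dominations shows that its norm is at most
$$\omega(R)\,(2\|u\|)^{n-m}\|v\|_{(0)}^m .$$
The factor $\omega(R)$ occurs only once, because the weight depends only on the largest radius. Summing over monomials gives $\|\,|a|^{*n}\|_{(0)}\le\omega(R)(3/4)^n$.

Since $L(h_1\cdots h_n)^r\le n^r\sum_iL(h_i)^r$, every $a\in\mathcal A$ satisfies
$$L^r|a|^{*n}\le n^r\sum_{i=1}^n|a|^{*(i-1)}*(L^r|a|)*|a|^{*(n-i)}.\tag{7}$$
This gives the claim for all $r$. ∎

**Proposition 4.2.** *The algebra $\mathcal A$ and its matrix algebras are holomorphically closed in $C^*_r\Gamma$ and its matrix algebras.*

*Proof.* Let $a\in\mathcal A$ with $\|a\|<1$. By (5) and Hölder's inequality, for $r>r_0$,
$$\|a^m\|_+\le C\|a^m\|_2^{1-r_0/r}\|L^ra^m\|_2^{r_0/r}.$$
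By (7), $\|L^ra^m\|_2\le m^{r+1}\|a\|_{(0)}^{m-1}\|a\|_{(r)}$. Hence
$$\limsup_m\|a^m\|_+^{1/m}\le\|a\|^{1-r_0/r}\|a\|_{(0)}^{r_0/r},$$
which is less than $1$ for large $r$. So Lemma 4.1 applies to some power of $a$, and $\sum_n a^n$ converges in $\mathcal A$.

If $a\in\mathcal A$ is invertible in $C_r^*\Gamma$, choose $b\in\mathbb C\Gamma$ with $\|1-ab\|<1$. Then $a^{-1}=b(ab)^{-1}\in\mathcal A$. An inverse-closed, locally multiplicatively convex, dense Fréchet subalgebra is holomorphically closed, and so are its matrix algebras [Sc]. ∎

**Remark 4.3.** Theorem A fails for some finitely generated groups. Osin [Os] constructed non-amenable ones with exactly two conjugacy classes. For these, $\tau_1+\tau_g$ is the augmentation. Take a finitely supported probability measure $f$ with $\|f\|<1$. Then $f^n\to0$ in every smooth Fréchet algebra containing $\mathbb C\Gamma$, while $\tau_g(f^n)\to1$. So $\tau_g$ extends continuously to none of them.

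## 5. The Chern character

We use the following results of [DG, §§2–3]. For smooth $\mathcal A$, the isomorphism in (1) holds, by their isomorphism theorem and the five lemma.

Let $\tilde{\mathcal A}$ be the unitalization. Let $\hat\Omega^{ab}_*(\tilde{\mathcal A})$ be its universal differential forms modulo the closed span of graded commutators. Let $\hat\Omega^{\langle1\rangle}_*$ be the closed subcomplex spanned by the forms $h_0\,dh_1\cdots dh_n$ and $dh_1\cdots dh_n$ whose group elements multiply to $1$.

Then $\hat H^{del}_*(\mathcal A)$ is the homology of the cone of this inclusion. A cycle is a pair $(\alpha,\beta)$ with $d\alpha=\beta\in\hat\Omega_*^{\langle 1\rangle}$. Finally, for the natural map $j_X:K_*(C^*_r\Gamma)\to K_*(D^*(\tilde X)^\Gamma)$,
$$\mathrm{ch}^{del}(j_Xy)=[(\mathrm{ch}\,y,0)].\tag{8}$$

### End of the proof of Theorem A

Let $g\ne1$, and let $\varphi$ be a polynomial cyclic $n$-cocycle localized at $[g]$. By Section 4,
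$$\hat\varphi\big((a_0+z)\,da_1\cdots da_n\big)=\varphi(a_0,\dots,a_n)\qquad(z\in\mathbb C)$$
defines a continuous closed graded trace. It vanishes on $\hat\Omega^{\langle1\rangle}_*$. So $(\alpha,\beta)\mapsto\hat\varphi(\alpha)$ is defined on $\hat H_n^{del}(\mathcal A)$.

We check that this functional vanishes when $\varphi=b\psi$, with $\psi$ cyclic, polynomial and localized at $[g]$. Let $b,\kappa,B$ be the Hochschild, Karoubi and Connes operators on forms. We use these standard facts [CQ]:

* graded commutators are spanned by the images of $b$ and $1-\kappa$;
* $\kappa$ commutes with $b$, and $\kappa^{n+1}=1$ on $(n+1)$-forms modulo the image of $b$;
* $B=\sum_{i=0}^n\kappa^id$ on $n$-forms, and $bB+Bb=0$.

Put $\xi((a_0+z)da_1\cdots da_n)=z\,\psi(a_1,\dots,a_n)$, so that $\xi B=n\hat\psi$. Then $\vartheta=\xi b\sum_{i=0}^n\kappa^i$ is a continuous graded trace on $(n+1)$-forms. It vanishes on $\hat\Omega_*^{\langle1\rangle}$, because all these operators preserve conjugacy classes. Moreover
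$$\vartheta d=\xi bB=-n\hat\psi b=-n\hat\varphi .$$
For a cycle $(\alpha,\beta)$ this gives $-n\hat\varphi(\alpha)=\vartheta(\beta)=0$. Composing with (1) gives the pairing in Theorem A. ∎

### Proof of Theorem B(1)

We show that $HC^*_{\rm pol}(\mathbb C\Gamma,[g])\to HC^*(\mathbb C\Gamma,[g])$ is an isomorphism. The method is known; compare [JOR, PSZ]. Put $Z=Z_g$. The map
$$(x_0,\dots,x_n)\mapsto(h_0,\dots,h_n)=(x_n^{-1}gx_0,\ x_0^{-1}x_1,\dots,x_{n-1}^{-1}x_n)\tag{9}$$
identifies Hochschild cochains localized at $[g]$ with $Z$-invariant functions on $\Gamma^{n+1}$. It identifies $b$ with the simplicial coboundary. By Lemma 3.1, $\sum_iL(h_i)$ is comparable to
$$1+\operatorname{diam}\{x_i\}+d(x_0,Z).$$

Choose a $Z$-equivariant nearest-point retraction $\rho:\Gamma\to Z$. Both $\rho$ and the prism homotopy
$$(x_0,\dots,x_n)\mapsto\sum_i(-1)^i(x_0,\dots,x_i,\rho x_i,\dots,\rho x_n)$$
increase this quantity by at most a constant factor. Since $Z$ is undistorted, the localized Hochschild cohomology is $H^*(Z;\mathbb C)$ and its polynomial version is $H^*_{\rm pol}(Z;\mathbb C)$.

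Meyer [Me] proved that, for a group with a synchronous combing of polynomial length, these two groups agree and are finite-dimensional in each degree. This applies to $Z$ by Lemma 3.1.

Connes' exact sequence also holds for polynomial localized cochains, since the operators in its proof preserve both conditions. Induction on the degree and the five lemma give $HC^n_{\rm pol}\cong HC^n$, and show that these groups are finite-dimensional. Theorem A and duality now give part (1). ∎

### Proof of Theorem B(2)

Let $g$ have finite order $q$. By averaging, $H^*(Z;\mathbb C)$ is computed by the polynomial $Z$-invariant functions $c$ on $\Gamma^{n+1}$ that are alternating and invariant under $x_i\mapsto gx_i$ in each variable separately.

In the coordinates (9), cyclic permutation is
$$(x_0,\dots,x_n)\mapsto(g^{-1}x_n,x_0,\dots,x_{n-1}).$$
So the cochain $\varphi_c$ corresponding to $c$ is cyclic. Define $\mathrm{Ch}$ by
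$$\langle[c],\mathrm{Ch}(x)\rangle=\hat\varphi_c(\mathrm{ch}^{del}x).$$

The target of $\mathrm{Ch}$ is finite-dimensional. Indeed, finite subgroups of a convex group fix a point, so there are finitely many conjugacy classes of finite order. Also, groups in $\mathscr G$ have finite rational cohomological dimension, as each of the four kinds of factors does.

For surjectivity we use the idempotent construction underlying the Chern character of [BC]. Let $(M,E,f)$ be a Baum–Douglas cycle for $K_*(BZ)$. Using a partition of unity, represent the pulled-back Mishchenko bundle by the usual projection $P$ with entries in $C^\infty(M)\otimes\mathbb CZ$. Its Chern form is localized at the identity.

For each character $\chi$ of $\langle g\rangle$, put
$$e_\chi=q^{-1}\sum_{u\in\langle g\rangle}\overline{\chi(u)}\,u .$$
This is a central projection of $\mathbb CZ$. The bundle $E\otimes e_\chi P$ over $M$ defines a class $y_\chi\in K_*(\mathcal A)=K_*(C_r^*\Gamma)$. Its Chern form is the image of that of $E\otimes P$ under the homomorphism $a\mapsto e_\chi a$. Put $y=\sum_\chi y_\chi\otimes\chi(g)$.

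For $z_0,\dots,z_n\in Z$ with $z_0\cdots z_n=1$, and any cochain $\varphi$, orthogonality of characters gives
$$\sum_\chi\chi(g)\,\varphi(e_\chi z_0,\dots,e_\chi z_n)=q^{-n}\sum_{\substack{u_i\in\langle g\rangle\\ u_0\cdots u_n=g}}\varphi(u_0z_0,\dots,u_nz_n).$$
This vanishes if $\varphi$ is localized at a class other than $[g]$. For $\varphi=\varphi_c$ it equals $c(1,z_1,z_1z_2,\dots,z_1\cdots z_n)$, which is the standard cyclic cocycle on $\mathbb CZ$ associated with $c$.

By (8) and the Connes–Moscovici formula [CM, Lo1], $\mathrm{Ch}(j_Xy)$ therefore lies in the summand of $[g]$, and
$$\langle[c],\mathrm{Ch}(j_Xy)\rangle=k_n\int_M\mathrm{ch}(E)\,\mathrm{Td}(M)\,f^*[c],$$
where $k_n\neq0$ depends only on $n$ and on normalization conventions. The homological Chern character $K_*(BZ)\otimes\mathbb C\to\bigoplus_{n\equiv*}H_n(Z;\mathbb C)$ is onto. Hence so is $\mathrm{Ch}$. ∎

### Proof of Theorem B(3)

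The construction is natural in $X$. Under the Baum–Connes conjecture, the equivariant Chern character [BC, Lü] identifies $K_*(C_r^*\Gamma)\otimes\mathbb C$ with
$$\bigoplus_{[g]\text{ of finite order}}\ \bigoplus_{n\equiv*}H_n(Z_g;\mathbb C).$$
Under this identification, $K_*(B\Gamma)\otimes\mathbb C$ maps isomorphically onto the summand $g=1$.

By the Higson–Roe exact sequence, $\varinjlim_X K_*(D^*(\tilde X)^\Gamma)\otimes\mathbb C$ then has the same finite dimension as the target of $\mathrm{Ch}$. So the surjection $\mathrm{Ch}$ is bijective. Coxeter groups have the Haagerup property, so they satisfy the conjecture by [HK]. ∎

## 6. Proof of Theorem C

Let $\mathcal F$ be a relatively compact Borel fundamental domain for the cover. Lott's invariant [Lo2] is
$$\eta_{[g]}(D)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\sum_{h\in[g]}\int_{\mathcal F}\operatorname{tr}\,(De^{-tD^2})(x,hx)\,dx\,dt .$$

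For $h\neq1$ and $x\in\mathcal F$ we have $d(x,hx)\ge c\,\ell(h)$, for some $c>0$. The usual off-diagonal heat kernel bounds therefore give absolute convergence on every bounded time interval. It remains to treat large $t$.

For an equivariant smoothing operator $T$, let $[T](h)$ be the Hilbert–Schmidt norm of $1_{\mathcal F}T1_{h\mathcal F}$. By Cauchy–Schwarz,
$$[T_1T_2]\le[T_1]*[T_2],\qquad \int_{\mathcal F}|\operatorname{tr}\,(T_1T_2)(x,hx)|\,dx\le([T_1]*[T_2])(h).\tag{10}$$

Put $a_s=[e^{-sD^2}]$, and let $|D|\ge\sigma>0$. For $s\ge1$,
$$\|a_s\|_2=\|1_{\mathcal F}e^{-sD^2}\|_{HS}\le Ce^{-\sigma^2s}.$$
Finite propagation speed and elliptic regularity [CGT] give, uniformly in $s\geq1$,
$$a_s(h)+[De^{-sD^2}](h)\le Ce^{-c\,\ell(h)^2/s}.\tag{11}$$
In particular $a_s\in\mathcal A$.

Apply (5) on the ball of radius $s^2$, and use the $\ell^1$-norm outside it. This gives
$$\|a_s\|_+\le C(1+s^2)^{r_0}e^{-\sigma^2s}+C\sum_{\ell(h)>s^2}e^{-cs\,\ell(h)},$$
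which tends to $0$ as $s\to\infty$. Fix $s\geq 1$ with $\|a_s\|_+<1/4$. By (11), a single function $b\in\mathcal A$ dominates $[De^{-uD^2}]$ for all $u\in[s,2s]$.

Write $t\geq 2s$ as $t=u+ns$, with $u\in[s,2s]$ and $n\ge1$. By (10), (6) and Lemma 4.1,
$$\sum_{h\in[g]}\int_{\mathcal F}|\operatorname{tr}\,(De^{-tD^2})(x,hx)|\,dx\le\tau_g(b*a_s^{*n})\le c_g\|b\|_{(0)}\|a_s^{*n}\|_{(0)}\le Ce^{-\delta t}$$
for some $\delta>0$. This proves Theorem C. ∎
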